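\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\coh}{\mathrm{co}(\cK_+)}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\lra}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
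\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\title{Reflection Positive Doubles without Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Jaffe and Janssens characterized the Hamiltonians that preserve reflection positivity of a factorizing background functional. We treat backgrounds that do not factorize. Their characterization holds for every faithful Markov state on a von Neumann double, such as the Euclidean free field. For finite bosonic systems it holds for no other faithful state. For quantum lattice systems, tensor products of factors, and hyperfinite factors in standard form, we obtain a characterization for \emph{every} nonzero reflection positive background, by requiring that positivity be stable under perturbations within each half-space. The modular case rests on a structure theorem for bounded generators of completely positive semigroups on the standard form of a von Neumann algebra.
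\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Reflection positivity arose in several subjects at about the same time. Osterwalder and Schrader used it to recover a Hilbert space from a Euclidean field \cite{OS}, and for the fields of Nelson it is a consequence of the Markov property \cite{Ne}. In Tomita-Takesaki theory the same inequality underlies the natural cone of Araki and Connes \cite{Ar,Co}. In statistical physics it became a tool for proving phase transitions, through a sufficient condition on the Hamiltonian \cite{FILS}.

Jaffe and Janssens placed these situations in one framework \cite{JJ}, and they showed that the sufficient condition is also necessary when the two halves of the system are independent in the background state. This independence fails both for quantum fields and in modular theory. They raised the problem of finding necessary conditions in these two cases \cite[opening of \S5 and Remark 5.12]{JJ}. That problem is the subject of this paper.

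\subsection{The Factorizing Case}\label{sec:abcd}
Let $\A$ be the double of $\A_+$, with reflection $\Theta$. For homogeneous $A\in\A_+$ write $\wh A=\Theta(A)\circ A$, which for bosons is just $\Theta(A)A$, and let $\cC$ be the closed convex hull of these elements. Given a reflection positive background $\tau$ and a reflection-invariant $H$ of degree zero, put $\tau_H(X)=\tau(Xe^{-H})$. Consider four conditions.
\begin{itemize}
\item[a.] $\tau_{\beta H}$ is reflection positive for all $\beta\geq0$.
\item[b.] $\tau_{\beta H}$ is reflection positive for all sufficiently small $\beta\geq 0$.
\item[c.] $\tau(\wh AH)\leq0$ for all homogeneous $A\in\A_+$ with $\tau(\wh A)=0$.
\item[d.] $H$ is \emph{decomposable}, meaning that
\begin{equation}\label{eq:dec}
H=\Theta(H_+)+H_0+H_+,\qquad H_+\in\A_+^0,\quad -H_0\in\cC .
\end{equation}
\end{itemize}
The main theorem of \cite{JJ}, Theorem 5.10, states that they are equivalent if $\tau$ is factorizing and strictly positive and $\A_+$ has a suitable Schauder basis. In that case c says that the matrix of couplings across the reflection plane is positive semidefinite. The theorem extends the earlier result \cite{JJ16} for Majoranas and spins. See \cite{JL} for a pictorial approach.

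\subsection{Positive Cones and Their Semigroups}
Let $\cM$ be a von Neumann algebra in standard form on $\cH$. Connes proved that a bounded operator generates a \emph{group} preserving the natural cone if and only if it equals $a+JaJ$ with $a\in\cM$ \cite[Th\'eor\`eme 3.4]{Co}. This is \eqref{eq:dec} with $H_0=0$. For completely positive \emph{semigroups} acting on the algebra $\cM$, the bounded generators were determined by Lindblad \cite{Li} and by Christensen and Evans \cite{CE}.

We need semigroups that act on $\cH$. In the self-adjoint Markovian case these correspond to Dirichlet forms. Park constructed a family of such forms \cite{Pa00,Pa04}. Vernooij and Wirth recently described the bounded quantum Dirichlet forms in terms of derivations, and showed that on type I factors they are sums of Park's forms \cite{VW}. Our generators need be neither self-adjoint nor Markovian. We use Park's semigroups as a device for averaging them.

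\subsection{Overview of the Present Paper}
Definitions are in \S\ref{sec:setting}. In \S\ref{sec:applications} we describe the systems to which our results apply, and we show that for general $\tau$ neither a nor b implies d.

Our first main result, Theorem \ref{thm:markov}, is that a--d remain equivalent for every faithful \emph{Markov} state on a von Neumann double. Here the two halves need only be independent after conditioning on the reflection plane, and no basis is assumed. For classical fields, Corollary \ref{cor:unbounded} allows unbounded $H$. Theorem \ref{thm:converse} shows that the hypothesis is optimal for finite bosonic systems: a faithful reflection positive state for which b implies d is Markov.

To go beyond Markov states, one must therefore ask more of $H$. We call $(\tau,H)$ \emph{stably reflection positive} if positivity survives when we attach a free spin to each half and add an arbitrary interaction inside one half, together with its mirror image. Our second main result, Theorem \ref{thm:stable}, states that for \emph{every} nonzero reflection positive $\tau$,
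\[
(\tau,H)\text{ is stably reflection positive}\quad\Longleftrightarrow\quad H\text{ is decomposable}.
\]
It holds for quantum lattice systems, for tensor products of factors, and for hyperfinite factors in standard form. The background need not be factorizing, faithful, or positive. For a state on an infinite lattice, the extra spin can be omitted.

Our third main result, Theorem \ref{thm:semigroup}, is a semigroup counterpart of the theorem of Connes. For any von Neumann algebra $\cM$ with a cyclic and separating vector, the bounded generators of completely positive semigroups on $\cH$ are exactly the operators $a+JaJ+\Phi$, with $a\in\cM$ and $\Phi$ completely positive. Its proof also settles stable reflection positivity for the modular state of an arbitrary factor (Theorem \ref{thm:modular}). There the cone $\cC$ must be replaced by the completely positive cone, as a free group factor shows.

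We work with operator algebras, so the Grassmann algebras of \cite{JJ} are not covered. We do not know whether Theorem \ref{thm:converse} extends to infinite dimensions.

\section{Reflection Positivity for Operator Algebras}\label{sec:setting}

\subsection{Doubles and the Reflection-Positive Cone}
Fix an integer $p\geq1$ and numbers $q,\zeta$ with $q^p=1$, $\zeta^2=q$ and $\zeta^{p^2}=1$. Let $\A$ be a unital $C^*$-algebra with its norm topology, or a von Neumann algebra with its $\sigma$-weak topology. It is $\Z_p$-graded by the eigenspaces $\A^k$ of a $*$-automorphism whose $p$-th power is the identity. Inner products are linear in the second variable, and $\tr$ denotes a normalized trace.

\begin{definition}[\bf Double]
Let $\A_+\subseteq\A$ be a closed, graded, unital $*$-subalgebra. Let $\Theta$ be an antilinear $*$-automorphism with $\Theta^2=\mathrm{Id}$ and $|\Theta(A)|=-|A|$, and put $\A_-=\Theta(\A_+)$. We call $\A$ a double if $\A_-\A_+$ has dense span and $A_-A_+=q^{|A_-||A_+|}A_+A_-$ for homogeneous $A_\pm\in\A_\pm$.
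\end{definition}

For homogeneous $A,B\in\A_+$, the twisted product $\Theta(A)\circ B$ is $\zeta^{|A|^2}\Theta(A)B$ if $|A|=|B|$, and zero otherwise. It is extended sesquilinearly. If $|A|=|B|$ and $|A'|=|B'|$, the exchange relation gives
\begin{equation}\label{eq:mult}
(\Theta(A)\circ B)(\Theta(A')\circ B')=\Theta(AA')\circ BB',\qquad (\wh A)^*=\wh{A^*}.
\end{equation}
Let $\cK_+$ be the set of all $\wh A$ with $A\in\A_+$ homogeneous. Let $\coh$ be its convex hull, and $\cC$ the closure of $\coh$.

A functional $\tau$ is \emph{reflection positive} (RP) if it is continuous, vanishes on $\A^k$ for $k\neq0$, and is nonnegative on $\cK_+$. We recall three facts from \cite[\S2, \S4.1]{JJ}. The cone $\cC$ is closed under products and pointwise fixed by $\Theta$. The span of $\cK_+$ is dense in $\A^0$. Every RP functional satisfies $\tau(\Theta(X))=\ol{\tau(X)}$.

A \emph{Hamiltonian} is an element $H=\Theta(H)\in\A^0$, not necessarily self-adjoint. We always write $L=-H$. The following is \cite[Theorem 4.10]{JJ}, with a proof that suits both topologies.

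\begin{proposition}\label{prop:suff}
If $H$ is decomposable, then $e^{-\beta H}\in\cC$ for all $\beta\geq0$. Hence $\tau_{\beta H}$ is RP whenever $\tau$ is.
\end{proposition}
\begin{proof}
Put $A_n=e^{-\beta H_+/n}$. By the Lie product formula, $e^{-\beta H}$ is the norm limit of $(\wh{A_n}\,e^{-\beta H_0/n})^n\in\cC$.
\end{proof}

\subsection{Markov States}
Let $\tau$ be a faithful normal state on a von Neumann double, vanishing on $\A^k$ for $k\ne0$. A von Neumann subalgebra $\fZ\subseteq\A_+^0\cap\A_-^0$ is central in $\A$, so there is a $\tau$-preserving conditional expectation $\bE_0\colon\A\to\fZ$.

\begin{definition}[\bf Markov State]
Such a state $\tau$ is Markov if, for some choice of $\fZ$,
\begin{equation}\label{eq:markov}
\tau(\Theta(A)B)=\tau\big(\bE_0(A)^*\,\bE_0(B)\big)\qquad\text{for all }A,B\in\A_+ .
\end{equation}
\end{definition}
Since $\bE_0$ vanishes in nonzero degrees, a Markov state is RP. Factorization is the case $\fZ=\C\one$.

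\subsection{Stable Reflection Positivity}
Here we take $q=\zeta=1$, but we keep the grading. Fermions and parafermions are reduced to this case in \S\ref{sec:lattice}.

Grade $M_n=M_n(\C)$ by $|e_{ij}|=d_i-d_j$, with any $d_i\in\Z_p$, and give the conjugate algebra $\ol{M_n}$ the opposite grading. Then $\A^{(n)}=\ol{M_n}\otimes M_n\otimes\A$ is the double of $M_n\otimes\A_+$, with $\Theta(\bar x\otimes y\otimes X)=\bar y\otimes x\otimes\Theta(X)$. If $\tau$ is RP, so is $\tau^{(n)}=\tr\otimes\tr\otimes\tau$. Indeed, $\tau^{(n)}(\wh A)=\tau(\wh B)$ for $B=(\tr\otimes\mathrm{Id})(A)$.

\begin{definition}[\bf Stable Reflection Positivity]
The pair $(\tau,H)$ is stably RP if $(\tau^{(n)})_{H+V+\Theta(V)}$ is RP for every $n\geq1$, every such grading, and every self-adjoint $V\in M_n\otimes\A_+$ of degree zero.
\end{definition}
These perturbations add no coupling across the reflection plane.

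\section{Applications}\label{sec:applications}

\subsection{Classical Fields}
Let $\A=L^\infty(\mu)$, where $\mu$ is the law of the massive Euclidean free field. Let $\A_+$ be generated by the fields at times $t\geq0$, and let $\Theta$ be time reflection combined with complex conjugation. By \cite{Ne}, the algebras $\A_\pm$ are conditionally independent given the time-zero fields. So the expectation $\tau$ is a Markov state, and it does not factorize. Nearest-neighbor Gibbs measures on a finite lattice that are symmetric about a plane of sites are Markov as well. Reflection through bonds behaves differently.

\begin{example}\label{ex:ising}
Take two Ising spins $s_\pm$, the background with weight $e^{s_-s_+}$, and $H=s_-s_+$. Then $\tau_{\beta H}$ is RP exactly for $\beta\leq1$. So b holds, while a and d fail. As $H$ is central in $\A^{(n)}$, the pair $(\tau,H)$ is even stably RP. This is why $\A_+$ has trivial center in the three classes below.
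\end{example}

\subsection{Lattice Doubles}\label{sec:lattice}
Let $U_1,U_2,\dots$ be a finite or infinite sequence of graded Hilbert spaces with $2\leq\dim U_k<\infty$, in each of which every degree occurs. The \emph{lattice double} is the $C^*$-algebra $\A=\ol{\A_+}\otimes\A_+$, where $\A_+=\bigotimes_k\mathrm{End}(U_k)$ and $\Theta(\bar A\otimes B)=\bar B\otimes A$.

For $p=1$ this is a quantum spin system. It also describes chains of Majoranas or parafermions \cite[\S3.4, \S3.5]{JJ} whose halves have even or infinite length. Indeed, the Jordan-Wigner transformation brings $\A_+$ to the above form with $U_k=\C^p$. By \eqref{eq:mult}, the map $\Theta(A)\circ B\mapsto\bar A\otimes B$ then identifies the degree-zero algebras, together with $\Theta$, $\A^0_+$ and $\cC$.

\subsection{Tensor Doubles}
Let $\cM$ be a factor with a faithful normal state $\omega$. Its \emph{tensor double} is the von Neumann tensor product $\A=\ol\cM\otimes\cM$, with $p=1$ and $\Theta$ as above.

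\subsection{Modular Doubles}
Let $\cM\subseteq B(\cH)$ be a factor with a cyclic and separating unit vector $\Omega$ and modular conjugation $J$. Its \emph{modular double} is $\A=B(\cH)$, with $p=1$, $\A_+=\cM$ and $\Theta(X)=JXJ$. The modular state $\omega(X)=\lra{\Omega,X\Omega}$ is RP \cite[\S3.2]{JJ}. We call $\cM$ \emph{hyperfinite} if it is generated by an increasing sequence of unital full matrix subalgebras.

\begin{example}\label{ex:transpose}
Let $\cM=M_2$ act on $\cH=M_2$, with $\Omega=\one$, and let $-H$ be transposition. Then $\omega_{\beta H}=e^\beta\omega$ is RP for all real $\beta$. In terms of Pauli matrices, $-H=\frac12(\one+\wh{\sigma_x}-\wh{\sigma_y}+\wh{\sigma_z})$. The coupling matrix is indefinite, so a holds and d fails. Moreover, $e^{-H-V-\Theta(V)}$ preserves positive matrices for all $V\in\cM$, so $\omega_{H+V+\Theta(V)}$ is RP. Thus the extra spin cannot always be omitted.
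\end{example}

\section{Necessary and Sufficient Conditions for Markov States}\label{sec:markov}
In \S\S\ref{sec:exp}--\ref{sec:char}, $\tau$ is a Markov state on a von Neumann double, with any $p$ and $q$.

\subsection{Conditional Expectations}\label{sec:exp}
Taking $A=z\in\fZ$ in \eqref{eq:markov} and using faithfulness, we get $\Theta(z)=z^*$. Hence $\bE_0(\Theta(X))=\bE_0(X)^*$ for all $X\in\A$. Replacing $B$ by $zB$ gives
\begin{equation}\label{eq:cond}
\bE_0(\Theta(A)B)=\bE_0(A)^*\bE_0(B)=\bE_0(\Theta(A)\circ B).
\end{equation}

In the GNS representation of $\tau$, with cyclic vector $\Omega$, let $e$ project onto $\ol{\A_+\Omega}$. By \eqref{eq:cond} and the exchange relation, $eA_-A_+e=\bE_0(A_-)A_+e$. Hence $e\A e=\A_+e$. As $\Omega$ is separating, the equation $eXe=\bE_+(X)e$ defines a normal, $\tau$-preserving conditional expectation onto $\A_+$ with
\[
\bE_+(A_-A_+)=\bE_0(A_-)A_+ .
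\]
It preserves degrees. Put $\bE_-=\Theta\bE_+\Theta$. For a Hamiltonian $H$, define
\begin{equation}\label{eq:parts}
H_+=\bE_+(H)-\tfrac12\bE_0(H),\qquad H_0=H-H_+-\Theta(H_+).
\end{equation}

\begin{lemma}\label{lem:center}
For homogeneous $A\in\A_+$, put $A^\circ=A-\bE_0(A)$. Then $\tau(\wh AH_0)=\tau(\wh{A^\circ}H)$.
\end{lemma}
\begin{proof}
We have $H_0=R(H)$ for $R=\mathrm{Id}-\bE_+-\bE_-+\bE_0$, and $R(\Theta(B)\circ C)=\Theta(B^\circ)\circ C^\circ$. Also $\bE_0(AB^\circ)=\bE_0(A^\circ B)$. So \eqref{eq:mult} and \eqref{eq:cond} give $\tau(\wh AR(X))=\tau(\wh{A^\circ}X)$ for $X=\Theta(B)\circ C$. By continuity this holds for all $X\in\A^0$.
\end{proof}

\subsection{Self-Duality of the Cone}
Call $X\in\A^0$ \emph{$\tau$-positive} if $\tau(KX)\geq0$ for all $K\in\cK_+$.

\begin{lemma}\label{lem:twosided}
If $X$ is $\tau$-positive, then $\tau(KXK')\geq0$ for all $K,K'\in\coh$.
\end{lemma}
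\begin{proof}
The modular group $\sigma$ of $\tau$ preserves degrees. By Takesaki's theorem \cite{Ta} it preserves $\A_+$, the range of a $\tau$-preserving normal conditional expectation. The antiunitary $Y\Omega\mapsto\Theta(Y)\Omega$ commutes with the modular operator, so $\sigma_t\Theta=\Theta\sigma_{-t}$.

For homogeneous, entire $B\in\A_+$ this gives $\sigma_z(\Theta(B))=\Theta(\sigma_{-\bar z}(B))$. Hence $\sigma_i(\wh B)=\wh{\sigma_i(B)}$. By the KMS condition,
\[
\tau(KX\wh B)=\tau\big(\wh{\sigma_i(B)}KX\big)\geq0 .
\]
Every homogeneous $B\in\A_+$ is a bounded strong limit of such elements.
\end{proof}

\begin{proposition}[\bf Self-Duality]\label{prop:selfdual}
Every $\tau$-positive $X$ lies in $\cC$.
\end{proposition}
\begin{proof}
The $\fZ$-valued form $\lra{B,C}_X=\bE_0((\Theta(B)\circ C)X)$ on $\A_+$ is $\fZ$-sesquilinear, and different degrees are orthogonal. It is positive, because $\tau(z\lra{B,B}_X)=\tau(\wh{zB}X)\geq0$ for homogeneous $B$ and projections $z\in\fZ$.

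Fix $\eps>0$ and homogeneous $B_1,\dots,B_n\in\A_+$, with Gram matrix $G=(\lra{B_i,B_j}_X)\geq0$ in $M_n(\fZ)$. Put $A_i=\zeta^{-|B_i|^2}\bE_+(\Theta(B_i)X)$. Then $|A_i|=-|B_i|$, and the exchange relation gives $\lra{B_i,C}_X=\bE_0(CA_i)$ for all $C\in\A_+$. Define
\[
Y=\sum_{i,j}\big((G+\eps)^{-1}\big)_{ij}\;\Theta(A_i)\circ A_j .
\]
Taking the square root of $(G+\eps)^{-1}$, which is block diagonal in the degree, shows that $Y\in\coh$. By \eqref{eq:mult} and \eqref{eq:cond},
\[
\lra{C,C'}_Y=\sum_{i,j}\lra{C,B_i}_X\big((G+\eps)^{-1}\big)_{ij}\lra{B_j,C'}_X .
\]
Positivity of Schur complements gives $\lra{C,C}_Y\leq\lra{C,C}_X$, so $X-Y$ is $\tau$-positive. Also, the matrix $(\lra{B_i,B_j}_{X-Y})=\eps G(G+\eps)^{-1}$ has norm at most $\eps$.

We claim that $\|Y\|\leq\|X\|$. Assume $Y\ne0$, and put $T=Y^*Y\in\coh$ and $m_j=\tau(T^j)$. Lemma \ref{lem:twosided} for $X-Y$ gives
\[
m_{2j+1}=\tau(T^jY^*\,Y\,T^j)\leq\tau(T^jY^*\,X\,T^j)\leq\|X\|\,m_{2j+1}^{1/2}\,m_{2j}^{1/2}.
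\]
So $m_{2j+1}/m_{2j}\leq\|X\|^2$. The moments $m_j$ are log-convex and $\tau$ is faithful, so these ratios increase to $\|T\|=\|Y\|^2$. This proves the claim.

Now let the finite set $\{B_i\}$ increase and let $\eps\to0$. The bounded net of elements $Y$ has a $\sigma$-weak cluster point $Y_\infty\in\cC$. It satisfies $\tau(K(X-Y_\infty))=0$ for all $K\in\cK_+$, hence for all $K\in\A^0$. By faithfulness, $X=Y_\infty$.
\end{proof}

\subsection{Characterization of RP}\label{sec:char}

\begin{theorem}[\bf Markov Backgrounds]\label{thm:markov}
Let $\tau$ be a Markov state on a von Neumann double, and let $H$ be a Hamiltonian. Then conditions a--d of \S\ref{sec:abcd} are equivalent. When they hold, \eqref{eq:parts} is a decomposition of $H$.
\end{theorem}
\begin{proof}
Proposition \ref{prop:suff} gives d $\Rightarrow$ a, and a $\Rightarrow$ b is trivial. If b holds and $\tau(\wh A)=0$, then $\tau(\wh Ae^{-\beta H})$ has nonnegative derivative at $\beta=0$. This gives c, as in \cite[Lemma 5.8]{JJ}.

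Assume c. Since $\tau(\wh{A^\circ})=0$ by \eqref{eq:markov}, Lemma \ref{lem:center} shows that $-H_0$ is $\tau$-positive. So $-H_0\in\cC$ by Proposition \ref{prop:selfdual}.
\end{proof}

Actions in field theory are usually unbounded. The criterion c still applies to them.

\begin{corollary}\label{cor:unbounded}
Let $p=1$, $\A=L^\infty(\mu)$, and suppose that $\tau=\int\cdot\,d\mu$ is Markov. Let $H=\Theta(H)\in L^2(\mu)$, with $e^{-\beta H}\in L^2(\mu)$ for all $\beta\geq0$. Then a, b and c are equivalent.
\end{corollary}
\begin{proof}
The proof of b $\Rightarrow$ c carries over by dominated convergence. Assume c. Let $\fB\subseteq\A_+$ be generated by $\fZ$ and finitely many projections. Let $\bF_+$ and $\bF$ be the conditional expectations onto $\fB$ and $\Theta(\fB)\vee\fB$. Testing against $\Theta(\fB)\fB$ and using \eqref{eq:markov}, one finds $\bF(\wh A)=\wh{\bF_+A}$ for $A\in\A_+$.

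The function $\bF H$ is a finite sum of indicators times $\fZ$-measurable functions. So there are projections $z\uparrow\one$ in $\fZ$ with $z\bF H$ bounded. The Hamiltonian $z\bF H$ satisfies c, since $\tau(\wh Az\bF H)=\tau(\wh{z\bF_+A}\,H)$ and $\bE_0\bF_+=\bE_0$. Theorem \ref{thm:markov} gives $\tau(\wh Aze^{-\beta\bF H})\geq0$ for all $A\in\A_+$.

Let $z\uparrow\one$, and then let $\fB$ increase so that $\bF H\to H$ in $L^2$. By Jensen's inequality, $\|e^{-\beta\bF H}\|_2\leq\|e^{-\beta H}\|_2$. So the exponentials converge in $L^1$, and a follows.
\end{proof}

\subsection{Necessity of the Markov Property}

\begin{theorem}[\bf Optimality]\label{thm:converse}
Let $\A$ be a finite-dimensional double with $p=1$, and let $\tau$ be a faithful RP state. Then b implies d for all Hamiltonians if and only if $\tau$ is Markov.
\end{theorem}
\begin{proof}
One direction is Theorem \ref{thm:markov}. Assume that b implies d. We use Finsler's lemma: in finite dimensions, if a hermitian form $s'$ is positive definite on the null space of a form $s\geq0$, then $s'+\lambda s$ is positive definite for large $\lambda$.

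Let $z_x$ be the minimal central projections of $\A_+$, and put $N_x=z_x\A_+$. Write $x\sim y$ if $\Theta(z_x)z_y\neq0$. This relation is symmetric. It is reflexive, since $\tau(\wh{z_x})\geq\tau(z_x)^2>0$ by Cauchy-Schwarz. As matrix algebras are simple, $\A=\bigoplus_{x\sim y}\ol{N_x}\otimes N_y$.

For $L=\Theta(L)$ put $s_L(A,B)=\tau(\Theta(A)BL)$. By faithfulness, $L\mapsto s_L$ is a bijection onto the hermitian forms on $\A_+$ for which $N_x\perp N_y$ whenever $x\not\sim y$. Let $\cN$ be the null space of $s_\one$. If $s_L$ is positive definite on $\cN$, then $H=-L$ satisfies b. Indeed, for $\beta\leq1/\lambda$,
\[
s_{e^{\beta L}}=s_\one+\beta s_L+O(\beta^2)\geq\beta(s_L+\lambda s_\one)+O(\beta^2).
\]

Fix $x\sim y$, and put $z=z_x\vee z_y$ and $N=z\A_+$. Then $\wh z\A=\ol N\otimes N$. Let $m=\dim N$, and let $r\geq1$ be the rank of $s_\one$ on $N$. We claim that $r=1$.

Fix a positive definite form on $\cN\cap N$. Let $\mathcal S$ be the set of reflection-invariant $L\in\wh z\A$ for which $s_L$ restricts to this form. It is a real affine subspace of codimension $(m-r)^2$ in the reflection-invariant part of $\wh z\A$. Define $L'$ by $s_{L'}(A,B)=\tau(A^*(\one-z)B)$. This form has null space $N$, so $\wh zL'=0$.

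For $L\in\mathcal S$ and large $\lambda$, the form $s_{L+\lambda L'}$ is positive definite on $\cN$. Hence $-(L+\lambda L')$ is decomposable. If $\phi$ is a functional on $N$ with $\phi(z)=0$, then $X\mapsto(\bar\phi\otimes\phi)(\wh zX)$ is RP and vanishes on $\A_\pm$. It follows that $\bar\phi\otimes\phi$ is nonnegative on $\mathcal S$, and therefore constant on $\mathcal S$. These functionals span a real space of dimension $(m-1)^2$. Thus $(m-1)^2\leq(m-r)^2$, which proves the claim.

So each $N_x$ maps onto a line in the Hilbert space $\A_+/\cN$. Two of these lines coincide if $x\sim y$, and are orthogonal otherwise. Hence $\sim$ is an equivalence relation. For each class $c$, the projection $z_c=\sum_{x\in c}z_x$ satisfies $\Theta(z_c)=\Theta(z_c)z_c=z_c$. Since $s_\one(z_c,z_c)=\tau(z_c)>0$, it spans the line of its class. Let $\fZ$ be the span of the $z_c$. For $A\in\A_+$, the element $A-\bE_0(A)$ is $s_\one$-orthogonal to every $z_c$, so it lies in $\cN$. This gives \eqref{eq:markov}.
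\end{proof}

\section{Necessary Conditions for Arbitrary Backgrounds}\label{sec:necessary}
From now on $q=\zeta=1$. In this section, $\tau$ is any RP functional on any double.

\subsection{Elementary Operators}
An \emph{elementary operator} is a map $E(X)=\sum_{i=1}^ma_iXb_i$ on $\A$, with $a_i,b_i\in\A_+$. It is \emph{homogeneous} if the $a_i,b_i$ are homogeneous and $|a_i|+|b_i|$ does not depend on $i$. Let $\cE$ be the closure of the elementary operators in operator norm, and let
\[
\cE_0=\{D\in\cE\,;\,D(\one)=0\}.
\]
This is a left ideal of $\cE$. The elementary operators in $\cE_0$ are dense in it, as one sees by subtracting the map $X\mapsto E(\one)X$ from an approximant $E$.

For $E\in\cE$, the map $\ol E=\Theta E\Theta$ commutes with all of $\cE$. Put $\wh E=\ol EE$. Then $\wh{EF}=\wh E\wh F$, and for $p=1$ we have $\wh E(\wh A)=\wh{E(A)}$.

\subsection{Strong Half-Space Interactions}
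The next lemma uses a strong damping, or Zeno, limit of the kind familiar from open quantum systems.

\begin{lemma}\label{lem:zeno}
Let $P\in\A^0_+$ be a projection, and let $A\in\A_+$ be homogeneous with $AP=0$. If $\tau_{H+V+\Theta(V)}$ is RP for $V=\lambda(\one-P)$ and all $\lambda>0$, then
\[
\tau\big(\wh AL\wh P\,e^{\wh PL\wh P}\big)\geq0 .
\]
\end{lemma}
\begin{proof}
The operator $N=(\one-P)+\Theta(\one-P)$ has spectrum in $\{0,1,2\}$ and kernel projection $\wh P$, and $\wh AN=2\wh A$. Put $U_\lambda(s)=e^{s(L-\lambda N)}$, so that $\tau(\wh AU_\lambda(1))\geq0$. The Dyson series
\[
U_\lambda(s)=\sum_{k\geq0}s^k\int_{t_0+\dots+t_k=1,\;t_i\geq0}e^{-\lambda st_0N}L\cdots Le^{-\lambda st_kN}\,dt_1\cdots dt_k
\]
shows that $\|U_\lambda(s)\|\leq e^{s\|L\|}$. By dominated convergence, it also shows that $U_\lambda(s)\to\wh Pe^{\wh PL\wh P}$ in norm as $(\lambda,s)\to(\infty,1)$. Duhamel's formula gives
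\[
2\lambda\wh AU_\lambda(1)=2\lambda e^{-2\lambda}\wh A+\int_0^12\lambda e^{-2\lambda s}\,\wh AL\,U_\lambda(1-s)\,ds .
\]
As $\lambda\to\infty$, this tends in norm to $\wh AL\wh Pe^{\wh PL\wh P}$.
\end{proof}

We obtain an analogue of the conditional complete positivity used in \cite{Li,CE}.

\begin{proposition}[\bf Conditional Positivity]\label{prop:conditional}
If $(\tau,H)$ is stably RP, then
\[
\tau_H\big(\wh D(L)\big)\geq0
\]
for every homogeneous elementary $D\in\cE_0$. If $p=1$, this holds for all $D\in\cE_0$.
\end{proposition}
\begin{proof}
Let $D(X)=\sum_{i=1}^ma_iXb_i$. Use the matrix units $e_{ij}$ with $0\leq i,j\leq m$, graded by $d_0=0$ and $d_i=-|b_i|$. Put
\[
A=\sum_{i\geq1}e_{0i}\otimes a_i,\qquad B=\sum_{i\geq1}e_{i0}\otimes b_i,\qquad W=e_{00}+\eps B .
\]
Then $A$ is homogeneous, $W$ has degree zero, and $AXW=\eps\,e_{00}D(X)$ for $X\in\A$. In particular $AW=0$.

With $R=(\one+\eps^2B^*B)^{-1}W^*$, the element $P=WR$ is a projection. It satisfies $AP=0$ and
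\[
\wh AL\wh P=\eps^2\,\wh{e_{00}}\,\wh D(L)\,\wh R .
\]
Apply Lemma \ref{lem:zeno} in $\A^{(m+1)}$, divide by $\eps^2$, and let $\eps\to0$. Both $P$ and $R$ tend to $e_{00}$, so $\tau^{(m+1)}(\wh{e_{00}}\,\wh D(L)e^L)\geq0$. This is the first assertion, and the second follows by density.
\end{proof}

\section{Modular Theory}\label{sec:modular}
Let $\cM\subseteq B(\cH)$ be a von Neumann algebra with a cyclic and separating unit vector $\Omega$. It need not be a factor. We define $\Theta$, $\omega$, $\cC$ and $\cE$ on $B(\cH)$ as for a modular double. Let $\Delta$ be the modular operator and $\sigma_t=\mathrm{Ad}\,\Delta^{it}$. For entire $x\in\cM$, write $x_z=\sigma_z(x)$. Let $P_\Omega$ be the projection onto $\C\Omega$, and let $\iota\colon\cM\to\cH$ be the contraction $\iota(y)=\Delta^{1/4}y\Omega$.

\subsection{The Completely Positive Cone}
The vector $\Omega_n=\sum_i\bar e_i\otimes e_i\otimes\Omega$ in $\ol{\C^n}\otimes\C^n\otimes\cH$ is cyclic and separating for $M_n\otimes\cM$, with modular operator $\one\otimes\Delta$. Its natural cone $\cP_n$ is the closure of the vectors $\wh B\Omega_n$ with $B\in M_n\otimes\cM$. This cone is self-dual, and it contains $(\one\otimes\Delta)^{1/4}B\Omega_n$ for $B\geq0$ \cite[\S2.5.4]{BR}.

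An operator $X\in B(\cH)$ is \emph{completely positive}, written $X\in\CP$, if $\one\otimes X$ preserves $\cP_n$ for all $n$. The cone $\CP$ is $\sigma$-weakly closed, closed under products, and pointwise fixed by $\Theta$. It contains $\cC$. For $A,B\in M_n\otimes\cM$,
\[
\lra{\Omega_n,\wh A(\one\otimes X)\wh B\Omega_n}=\sum_{k,l}\omega\big(\wh{E_{kl}}(X)\big),\qquad E_{kl}(X)=\sum_iA_{ki}XB_{il}.
\]
By self-duality, therefore,
\begin{equation}\label{eq:cp}
X\in\CP\quad\Longleftrightarrow\quad\omega(\wh E(X))\geq0\ \text{ for all }E\in\cE .
\end{equation}
In particular $\CP$, like $\cC$, is invariant under every $\wh E$.

\subsection{Averaging Semigroups}
For $T(X)=aXb$ with $a,b$ entire, define
\[
T^\dagger(X)=\sigma_{i/2}(a^*)\,X\,\sigma_{-i/2}(b^*),\qquad \pi(T)=\sigma_{-i/4}(a)\,\Theta(\sigma_{-i/4}(b^*)),
\]
and extend both termwise to sums. Then $T^{\dagger\dagger}=T$. The identity $b\Omega=\Theta(\sigma_{-i/2}(b^*))\Omega$ gives
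\begin{equation}\label{eq:dagger}
\omega\circ T=\omega\circ\ol{T^\dagger}\ \text{ on }B(\cH),\qquad \iota\circ T=\pi(T)\circ\iota\ \text{ on }\cM,
\end{equation}
and one checks directly that $\pi(T^\dagger)=\pi(T)^*$.

Let $\delta_x=[x,\,\cdot\,]$ and $f(t)=1/\cosh(2\pi t)$. For a finite set $F$ of self-adjoint entire elements, put
\[
G_F=\sum_{x\in F}\int\delta_{x_t}^\dagger\delta_{x_t}\,f(t)\,dt,\qquad\Psi_{F,s}=e^{-sG_F}\quad(s\geq0).
\]
These generators are due to Park \cite{Pa00,Pa04}, who also studied their ergodicity \cite{Pa05}. We prove the properties that we need.

\begin{lemma}\label{lem:park}
The operator $G_F$ is elementary, and $\Psi_{F,s}\in\cE$ is a unital contraction. If $\cM$ is a factor, then $P_\Omega\in\cC$, and the $\Psi_{F,s}$ contain a net $\Psi_\alpha$ such that $\psi\circ\Psi_\alpha\to\psi(\one)\,\omega$ in the norm of $\cM_*$, for every $\psi\in\cM_*$.
\end{lemma}
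\begin{proof}
Let $g$ be entire and bounded on horizontal strips. The residue theorem for $g(z)/\sinh(2\pi z)$ gives
\begin{equation}\label{eq:strip}
\int\big(g(t+\tfrac i4)+g(t-\tfrac i4)\big)f(t)\,dt=g(0).
\end{equation}
We have
\[
\delta_{x_t}^\dagger\delta_{x_t}(X)=x_{t+i/2}x_tX+Xx_tx_{t-i/2}-x_{t+i/2}Xx_t-x_tXx_{t-i/2}.
\]
Apply \eqref{eq:strip} to $g(z)=x_{z+i/4}Xx_{z-i/4}$. With $k_x=\int x_{t+i/2}x_tf(t)\,dt$, this yields
\begin{equation}\label{eq:lindblad}
G_F(X)=\sum_{x\in F}\big(k_xX+Xk_x^*-x_{i/4}X(x_{i/4})^*\big).
\end{equation}
By the Lie product formula, $\Psi_{F,s}$ is a completely positive map on the algebra $B(\cH)$. It is unital since $G_F(\one)=0$, so it is a contraction.

Next put $d_x=\pi(\delta_x)=x_{-i/4}-\Theta(x_{-i/4})$ and
\[
\Gamma_F=\sum_{x\in F}\int d_{x_t}^*d_{x_t}f(t)\,dt\geq0 .
\]
Then $\iota\circ\Psi_{F,s}=e^{-s\Gamma_F}\circ\iota$ by \eqref{eq:dagger}. Applying \eqref{eq:strip} to $g(z)=x_z\Theta(x_{\bar z})$ gives
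\[
\Gamma_F=\sum_{x\in F}\big(h_x+\Theta(h_x)-\wh x\big),\qquad h_x=\int x_{t+i/4}x_{t-i/4}f(t)\,dt .
\]
So $e^{-s\Gamma_F}\in\cC$ by Proposition \ref{prop:suff}. Let $s\to\infty$, and then let $F$ increase. These operators converge strongly to the projection onto the common kernel $\cN$ of the $d_x$.

By linearity, $\cN$ consists of the vectors $\xi$ with $a\xi=\Theta(\sigma_{-i/2}(a^*))\xi$ for all entire $a$. It contains $\Omega$. For $\xi\in\cN$ and $y\in\cM$,
\[
\lra{\xi,ya\xi}=\lra{\Theta(\sigma_{i/2}(a))\xi,y\xi}=\lra{\xi,\sigma_i(a)y\xi}.
\]
This is the KMS condition. On a factor, $\omega$ is the only normal KMS state for $\sigma$ \cite[Proposition 5.3.29]{BR}. So $\lra{\xi,y\xi}=\|\xi\|^2\omega(y)$, and by polarization $\lra{\xi,y\Omega}=\lra{\xi,\Omega}\omega(y)$. As $\Omega$ is cyclic, $\cN=\C\Omega$.

Thus $P_\Omega\in\cC$, and some net of the operators $e^{-s\Gamma_F}$ converges strongly to $P_\Omega$. This gives the last assertion for the functionals $\psi=\lra{\eta,\iota(\,\cdot\,)}$ with $\eta\in\cH$. They are norm dense in $\cM_*$, because $\iota$ is injective.
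\end{proof}

\subsection{Bounded Generators}
In \S\ref{sec:markov} we found $H_+$ by a conditional expectation. In general there is none from $B(\cH)$ onto $\cM$. We replace it by a monotonicity argument along the semigroups $\Psi_{F,s}$.

\begin{proposition}\label{prop:integrate}
Let $L=\Theta(L)\in B(\cH)$ satisfy $\omega(\wh D(L))\geq0$ for all $D\in\cE_0$. Then
\[
L=a+\Theta(a)+\Phi,
\]
where $a\in\cM$ and $\Phi$ is a $\sigma$-weak limit of operators $\wh D(L)$ with $D\in\cE_0$. In particular, $\Phi\in\CP$.
\end{proposition}
\begin{proof}
The form $Q(E,E')=\omega(\ol EE'(L))$ on $\cE$ is hermitian, and
\[
|Q(E,E')|\leq\|L\|\,\|E\|\,\|E'\|.
\]
It is positive semidefinite on $\cE_0$, where it defines a seminorm $\|\cdot\|_Q$. For $T$ with entire coefficients, \eqref{eq:dagger} gives
\begin{equation}\label{eq:adjoint}
Q(E,TE')=\omega\big(T\ol EE'(L)\big)=Q(T^\dagger E,E').
\end{equation}

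Fix $F$ and write $\Psi_s=\Psi_{F,s}$. As $\Psi_s$ is unital, $\delta_x\Psi_s\in\cE_0$. By \eqref{eq:adjoint},
\[
\frac{d}{ds}Q(\Psi_s,\Psi_s)=-2\,\mathrm{Re}\,Q(\Psi_s,G_F\Psi_s)
=-2\sum_{x\in F}\int\|\delta_{x_t}\Psi_s\|_Q^2\,f(t)\,dt .
\]
Since $|Q(\Psi_s,\Psi_s)|\leq\|L\|$ for all $s\geq0$, the right side tends to zero along a sequence of values of $s$. The functions $t\mapsto\|\delta_{x_t}\Psi_s\|_Q$ are Lipschitz, uniformly in $s$. So $\|\delta_x\Psi_s\|_Q\to0$ along that sequence, for each $x\in F$.

Letting $F$ increase, we obtain a net of unital contractions $\Psi_\alpha\in\cE$ with $\|\delta_x\Psi_\alpha\|_Q\to0$ for all entire $x$. For $T$ as above, \eqref{eq:adjoint} and Cauchy-Schwarz then give
\begin{equation}\label{eq:small}
\|T\delta_x\Psi_\alpha\|_Q^2\leq\|T^\dagger T\delta_x\Psi_\alpha\|_Q\,\|\delta_x\Psi_\alpha\|_Q\longrightarrow0 .
\end{equation}

Put $D_\alpha=\mathrm{Id}-\Psi_\alpha\in\cE_0$. The operators $\wh{D_\alpha}(L)$ are reflection invariant, with norm at most $4\|L\|$. After passing to a subnet, they converge $\sigma$-weakly to some $\Phi=\Theta(\Phi)$. For entire $x$ and $y$, \eqref{eq:small} yields
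\[
\omega\big(T\,\ol{\delta_y}\,\delta_x(\Phi)\big)=\lim_\alpha Q(\delta_yD_\alpha,T\delta_xD_\alpha)=Q(\delta_y,T\delta_x)=\omega\big(T\,\ol{\delta_y}\,\delta_x(L)\big).
\]
The functionals $\omega\circ T$ separate the points of $B(\cH)$. So $R=L-\Phi$ satisfies $[\Theta(y),[x,R]]=0$ for entire $x,y$, and hence for all $x,y\in\cM$.

Since $\Theta(\cM)=\cM'$, the map $x\mapsto[x,R]$ is a derivation of $\cM$ into itself. Every such derivation is inner \cite{Ka,Sa}. Therefore $R=b+\Theta(c)$ with $b,c\in\cM$. As $\Theta(R)=R$, we get $R=a+\Theta(a)$ with $a=(b+c)/2$.

Finally, $\omega(\wh E(\Phi))=\lim_\alpha\omega(\wh{ED_\alpha}(L))\geq0$ for elementary $E$. So $\Phi\in\CP$ by \eqref{eq:cp}.
\end{proof}

\begin{theorem}[\bf Semigroups on the Standard Form]\label{thm:semigroup}
Let $\cM\subseteq B(\cH)$ be a von Neumann algebra with a cyclic and separating vector, and let $L\in B(\cH)$. Let $\mathcal S$ be either of the cones $\CP$ and $\cC$. Then $e^{\beta L}\in\mathcal S$ for all $\beta\geq0$ if and only if
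\[
L=a+JaJ+\Phi\qquad\text{with }a\in\cM\text{ and }\Phi\in\mathcal S .
\]
\end{theorem}
\begin{proof}
Sufficiency follows from the Lie product formula, as in Proposition \ref{prop:suff}. Conversely, let $e^{\beta L}\in\mathcal S$ for all $\beta\geq0$. Then $\Theta(L)=L$. For $D\in\cE_0$ we have $\wh D(\one)=0$, so
\[
\wh D(L)=\lim_{\beta\downarrow0}\beta^{-1}\wh D(e^{\beta L})\in\mathcal S .
\]
As $\omega$ is nonnegative on $\mathcal S$, Proposition \ref{prop:integrate} applies. The limit $\Phi$ lies in $\mathcal S$, because $\mathcal S$ is $\sigma$-weakly closed.
\end{proof}

\subsection{Hyperfinite Factors}
The approximation of the identity in the next proof is a form of semidiscreteness, cf.~\cite{JRX}. The variational formula is of the type used in \cite{Ko}.

\begin{proposition}\label{prop:hyperfinite}
If $\cM$ is a hyperfinite factor, then $\CP=\cC$.
\end{proposition}
\begin{proof}
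Write vectors of $\cP_n$ as matrices with entries in $\cH$. For $\xi,\eta\in\cP_n$, put $S(\xi,\eta)=\sum_{i,j}|\xi_{ij}\rangle\langle\eta_{ij}|$. If $\xi=\wh B\Omega_n$ and $\eta=\wh C\Omega_n$, then
\[
S(\xi,\eta)=\sum_{l,m}\wh{E_{lm}}(P_\Omega),\qquad E_{lm}(X)=\sum_jB_{jl}X(C_{jm})^*.
\]
By Lemma \ref{lem:park} and continuity, every $S(\xi,\eta)$ lies in $\cC$. For $X\in\CP$, so does $XS(\xi,\eta)=S((\one\otimes X)\xi,\eta)$. It therefore suffices to approximate $\one$ strongly by contractions of the form $S(\xi,\xi)$.

Let $\cM_k$ be increasing matrix subalgebras that generate $\cM$. Give $\cM_k$ the Hilbert norm $\|y\|_k=\|\Delta_k^{1/4}y\Omega\|$, where $\Delta_k$ is the modular operator of $\omega|_{\cM_k}$. Let $\iota_k\colon\cM_k\to\cH$ be the restriction of $\iota$. Choose matrix units $f_{ij}$ of $\cM_k\cong M_n$ with $\omega(f_{ij})=\lambda_i\delta_{ij}$. The elements $(\lambda_i\lambda_j)^{-1/4}f_{ij}$ form an orthonormal basis of $\cM_k$, and also a positive matrix $B\in M_n\otimes\cM$. Hence $\iota_k\iota_k^*=S(\xi,\xi)$ for $\xi=(\one\otimes\Delta)^{1/4}B\Omega_n\in\cP_n$.

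Since $\cM\Omega$ is a core for $\Delta^{1/2}$, we have
\[
\|\iota(y)\|^2=\frac1\pi\int_0^\infty\inf_{z\in\cM}\Big(\|(y-z)\Omega\|^2+\frac1t\|z^*\Omega\|^2\Big)\frac{dt}{\sqrt t}.
\]
Indeed, the infimum equals $\lra{y\Omega,\Delta(t+\Delta)^{-1}y\Omega}$. The same formula with $z\in\cM_k$ gives $\|y\|_k^2$, so $\|\iota_k\|\leq1$. By Kaplansky density and dominated convergence, $\|y\|_k\downarrow\|\iota(y)\|$ for $y\in\bigcup_j\cM_j$.

From $\|\iota(y)\|^2\leq\|\iota_k^*\iota(y)\|_k\,\|y\|_k$ we now get $\|\iota_k^*\iota(y)\|_k\to\|\iota(y)\|$. These vectors $\iota(y)$ are dense in $\cH$, so the positive contractions $\iota_k\iota_k^*$ tend strongly to $\one$.
\end{proof}

\section{Characterization of Stable RP}\label{sec:stable}
Suppose that $\tau\neq0$ and that $(\tau,H)$ is stably RP. Then $\varrho=\tau_H$ is RP, and it is nonzero because $e^{-H}$ is invertible. Proposition \ref{prop:conditional} gives
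\begin{equation}\label{eq:rho}
\varrho(\wh D(L))\geq0 .
\end{equation}
It remains to replace the unknown functional $\varrho$ by a reference state.

\subsection{Modular Doubles}

\begin{theorem}[\bf Arbitrary Factors]\label{thm:modular}
Let $\tau$ be a nonzero RP functional on the modular double of a factor $\cM$. If $(\tau,H)$ is stably RP, then
\[
H=\Theta(H_+)+H_0+H_+\qquad\text{with }H_+\in\cM\text{ and }-H_0\in\CP .
\]
For the modular state $\tau=\omega$, this condition is also sufficient.
\end{theorem}
\begin{proof}
Let $D\in\cE_0$. As $\cE_0$ is a left ideal, \eqref{eq:rho} gives $\varrho(K\wh D(L)K')\geq0$ for $K,K'\in\cK_+$. By separate continuity this holds for $K,K'\in\cC$. By Lemma \ref{lem:park} we may take $K=\wh aP_\Omega$ and $K'=P_\Omega\wh b$ with $a,b\in\cM$. Then
\[
\omega(\wh D(L))\;\varrho(\wh aP_\Omega\wh b)\geq0 .
\]
The operators $\wh aP_\Omega\wh b$ lie in $\cC$ and span a $\sigma$-weakly dense subspace of $B(\cH)$. So the second factor is positive for some $a$ and $b$. Hence $\omega(\wh D(L))\geq0$, and Proposition \ref{prop:integrate} gives the decomposition.

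For the converse, note that $\A^{(n)}$ is the modular double of $M_n\otimes\cM$, with vector $n^{-1/2}\Omega_n$. Call its modular state $\omega_n$. For $A,V\in M_n\otimes\cM$, Theorem \ref{thm:semigroup} shows that $Y=\wh Ae^{-H-V-\Theta(V)}$ is completely positive. The partial trace $E(X)=\frac1n\sum_{i,j}e_{ij}Xe_{ji}$ satisfies $\omega^{(n)}=\omega_n\circ\wh E$. So $\omega^{(n)}(Y)\geq0$ by \eqref{eq:cp}.
\end{proof}

\begin{remark}\label{rk:free}
One cannot replace $\CP$ by $\cC$ for all factors. Let $\cM$ be the factor of the free group on $u,v$, with trace vector $\Omega$. Let $U$ be the unitary fixing $\Omega$ that implements $u\mapsto-u$, $v\mapsto-v$. Then $U\in\CP$, so $(\omega,-U)$ is stably RP. If $-U$ were decomposable, then $4\wh uU=\wh{\delta_u}(U)$ would lie in $\cC$, and so would $U$.

By \cite[\S6.2]{MvN}, there is $0<c\leq 8$ such that $\sum_{s=u,v}\|s\xi s^{-1}-\xi\|_2^2\geq c\|\xi\|_2^2$ for all square-summable $\xi$ on the group that vanish at the identity. Apply this to the absolute values of the coefficients of $x\in\cM$ away from the identity. It follows that the functional
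\[
\rho(X)=(4-c)\,\omega(X)+\sum_{s=u^{\pm1},v^{\pm1}}\lra{s\Omega,Xs\Omega}
\]
satisfies $\rho(\wh x)=\sum_{s=u,v}\|sxs^{-1}+x\|_2^2-c\|x\|_2^2\geq0$. But $\rho(U)=-c$, so $U\notin\cC$.
\end{remark}

\subsection{Lattice Doubles}
Put $W_k=U_1\otimes\dots\otimes U_k$ and $N_k=\mathrm{End}(W_k)$, and call the elements of $\bigcup_kN_k$ \emph{local}. Let $\tau_0$ be the tracial state of $\A$. Let $\bF_k$ be the $\tau_0$-preserving conditional expectation onto $\ol{N_k}\otimes N_k$. Positive semidefiniteness of the couplings across the reflection plane means that
\begin{equation}\label{eq:couplings}
\tau_0(\wh AL)\geq0\quad\text{for all local homogeneous $A$ with }\tr(A)=0 .
\end{equation}

\begin{lemma}\label{lem:lattice}
If \eqref{eq:couplings} holds, then $H$ is decomposable.
\end{lemma}
\begin{proof}
Define $H_+$ and $H_0$ by \eqref{eq:parts}, where $\bE_0=\tau_0$ and $\bE_\pm$ are the partial traces. Lemma \ref{lem:center} holds with the same proof, so $\tau_0(\wh AH_0)\leq0$ for all local homogeneous $A$. Proposition \ref{prop:selfdual}, applied in $\ol{N_k}\otimes N_k$, gives $-\bF_k(H_0)\in\cC$. These elements converge in norm to $-H_0$.
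\end{proof}

\subsection{The Characterization}

\begin{theorem}[\bf Arbitrary Backgrounds]\label{thm:stable}
Let $\A$ be a lattice double, a tensor double, or the modular double of a hyperfinite factor. Let $\tau$ be any nonzero RP functional, and let $H$ be a Hamiltonian. The following are equivalent:
\begin{itemize}
\item[i.] $(\tau,\beta H)$ is stably RP for all $\beta\geq0$.
\item[ii.] $(\tau,H)$ is stably RP.
\item[iii.] $H=\Theta(H_+)+H_0+H_+$, with $H_+\in\A^0_+$ and $-H_0\in\cC$.
\end{itemize}
In particular, stable reflection positivity depends neither on the background nor on the temperature.
\end{theorem}
\begin{proof}
Proposition \ref{prop:suff} in $\A^{(n)}$ gives iii $\Rightarrow$ i, and i $\Rightarrow$ ii is trivial. Assume ii. For a modular double, iii follows from Theorem \ref{thm:modular} and Proposition \ref{prop:hyperfinite}. In the other two cases, choose a homogeneous $B\in\A_+$ with $\varrho(\wh B)>0$.

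\emph{Lattice doubles.} The partial trace $\Psi_k$ over $N_k$ is an elementary operator of degree zero, and $\wh{\Psi_k}(X)\to\tau_0(X)\one$ in norm for all $X\in\A$. Let $A$ be as in \eqref{eq:couplings}. For large $k$, the homogeneous elementary operator $D(X)=B\Psi_k(AX)$ lies in $\cE_0$. By \eqref{eq:rho},
\[
0\leq\varrho\big(\wh B\,\wh{\Psi_k}(\wh AL)\big)\longrightarrow\varrho(\wh B)\,\tau_0(\wh AL).
\]
So Lemma \ref{lem:lattice} applies.

\emph{Tensor doubles.} Put $\tau_0=\bar\omega\otimes\omega$. Formula \eqref{eq:lindblad} defines an elementary operator on $\A$. So the net of Lemma \ref{lem:park} extends from $\cM$ to unital contractions $\Psi_\alpha\in\cE$ that act on the second tensor factor. Product functionals are total in the predual of $\A$. Hence $\rho\circ\wh{\Psi_\alpha}\to\rho(\one)\tau_0$ for every normal functional $\rho$. For $D\in\cE_0$, \eqref{eq:rho} therefore gives
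\[
0\leq\varrho\big(\wh B\,\wh{\Psi_\alpha}\wh D(L)\big)\longrightarrow\varrho(\wh B)\,\tau_0(\wh D(L)).
\]
Now let $A\in\cM$ satisfy $\omega(A)=0$, and take $D(X)=A(X-\Psi_\alpha(X))$. Then $\tau_0\circ\wh D=\bar\phi_\alpha\otimes\phi_\alpha$, where $\phi_\alpha\to\omega(A\,\cdot\,)$ in norm. Thus $\tau_0(\wh AL)\geq0$. This is condition c for the Markov state $\tau_0$, and Theorem \ref{thm:markov} gives iii.
\end{proof}

On an infinite lattice, distant sites can take the place of the extra spin.

\begin{corollary}\label{cor:infinite}
Let $\tau$ be any RP state on an infinite lattice double. Then $H$ is decomposable if and only if $\tau_{H+V+\Theta(V)}$ is RP for all local, self-adjoint $V\in\A_+^0$.
\end{corollary}
\begin{proof}
One direction is Proposition \ref{prop:suff}. For the other we verify \eqref{eq:couplings}. We may assume that $\tr(AA^*)=1$. Let $k$ be so large that $A\in N_k$.

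Choose $m$ such that every degree has multiplicity at least $\dim W_k$ in $U_{k+1}\otimes\dots\otimes U_m$. Choose a degree $d$ such that $\tau$ is nonzero on the projection onto $W_m^d$. By the choice of $m$, there is a unit vector $\xi\in W_m^d$ that induces $\tr$ on $N_k$. Then $\eta=A^*\xi$ is a homogeneous unit vector orthogonal to $\xi$.

For a unitary $u\in N_m$ of degree zero, put $P=|u\xi\rangle\langle u\xi|$ and $T=|u\xi\rangle\langle u\eta|$. The vectors $\xi'\in W^d_m$ with $\tau(|\xi'\rangle\langle\xi'|)=0$ form a proper subspace. So there are $u$ arbitrarily close to $\one$ for which $\tau(\wh P)\geq\tau(P)^2>0$.

By Lemma \ref{lem:zeno}, the element $Y=\wh TL\wh Pe^{\wh PL\wh P}\in\wh P\A\wh P$ has $\tau(Y)\geq0$. Replacing $L$ by $\bF_k(L)$ changes $Y$ by at most $\kappa\|L-\bF_k(L)\|$ in norm, where $\kappa=(1+\|L\|)e^{\|L\|}$. It turns $Y$ into $\ell(u)\wh P$, where $\ell$ is real and continuous, and $\ell(\one)=\tau_0(\wh AL)e^{\tau_0(L)}$. Since $\tau/\tau(\wh P)$ is a state on $\wh P\A\wh P$,
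\[
\ell(u)\geq-\kappa\|L-\bF_k(L)\| .
\]
Letting $u\to\one$ and then $k\to\infty$ gives $\tau_0(\wh AL)\geq0$.
\end{proof}

\begin{thebibliography}{FILS78}
\bibitem[Ar74]{Ar} H.~Araki, Some properties of modular conjugation operator of von Neumann algebras and a non-commutative Radon-Nikodym theorem with a chain rule, \emph{Pacific J. Math.} 50 (1974).
\bibitem[BR]{BR} O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 1, 2}, 2nd ed., Springer, 1987, 1997.
\bibitem[CE79]{CE} E.~Christensen and D.~E.~Evans, Cohomology of operator algebras and quantum dynamical semigroups, \emph{J. London Math. Soc.} 20 (1979).
\bibitem[Co74]{Co} A.~Connes, Caract\'erisation des espaces vectoriels ordonn\'es sous-jacents aux alg\`ebres de von Neumann, \emph{Ann. Inst. Fourier} 24 (1974).
\bibitem[FILS78]{FILS} J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb and B.~Simon, Phase transitions and reflection positivity I, \emph{Comm. Math. Phys.} 62 (1978).
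\bibitem[JJ16]{JJ16} A.~Jaffe and B.~Janssens, Characterization of reflection positivity: Majoranas and spins, \emph{Comm. Math. Phys.} 346 (2016); arXiv:1506.04197.
\bibitem[JJ17]{JJ} A.~Jaffe and B.~Janssens, Reflection positive doubles, \emph{J. Funct. Anal.} 272 (2017); numbering as in arXiv:1607.07126.
\bibitem[JL17]{JL} A.~Jaffe and Z.~Liu, Planar para algebras, reflection positivity, \emph{Comm. Math. Phys.} 352 (2017).
\bibitem[JRX05]{JRX} M.~Junge, Z.-J.~Ruan and Q.~Xu, Rigid $\mathcal{OL}_p$ structures of non-commutative $L_p$-spaces associated with hyperfinite von Neumann algebras, \emph{Math. Scand.} 96 (2005).
\bibitem[Ka66]{Ka} R.~V.~Kadison, Derivations of operator algebras, \emph{Ann. of Math.} 83 (1966).
\bibitem[Ko82]{Ko} H.~Kosaki, Interpolation theory and the Wigner-Yanase-Dyson-Lieb concavity, \emph{Comm. Math. Phys.} 87 (1982).
\bibitem[Li76]{Li} G.~Lindblad, On the generators of quantum dynamical semigroups, \emph{Comm. Math. Phys.} 48 (1976).
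\bibitem[MvN43]{MvN} F.~J.~Murray and J.~von Neumann, On rings of operators IV, \emph{Ann. of Math.} 44 (1943).
\bibitem[Ne73]{Ne} E.~Nelson, The free Markoff field, \emph{J. Funct. Anal.} 12 (1973).
\bibitem[OS73]{OS} K.~Osterwalder and R.~Schrader, Axioms for Euclidean Green's functions, \emph{Comm. Math. Phys.} 31 (1973).
\bibitem[Pa00]{Pa00} Y.~M.~Park, Construction of Dirichlet forms on standard forms of von Neumann algebras, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 3 (2000).
\bibitem[Pa04]{Pa04} Y.~M.~Park, Remarks on the structure of Dirichlet forms on standard forms of von Neumann algebras, arXiv:math-ph/0401001.
\bibitem[Pa05]{Pa05} Y.~M.~Park, Ergodic property of Markovian semigroups on standard forms of von Neumann algebras, \emph{J. Math. Phys.} 46 (2005).
\bibitem[Sa66]{Sa} S.~Sakai, Derivations of $W^*$-algebras, \emph{Ann. of Math.} 83 (1966).
\bibitem[Ta72]{Ta} M.~Takesaki, Conditional expectations in von Neumann algebras, \emph{J. Funct. Anal.} 9 (1972).
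\bibitem[VW26]{VW} M.~Vernooij and M.~Wirth, The differential structure of generators of KMS-symmetric quantum Markov semigroups, arXiv:2610.09678.
\end{thebibliography}
\end{document}
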